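\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\sld}{\mathfrak{sl}_2^*(\mathbb{R})}
\DeclareMathOperator{\Av}{Av}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Poisson cohomology of $\mathfrak{sl}_2^*(\mathbb{R})$\\ via even functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of M\u{a}rcu\c{t} and Zeiser which describes the smooth Poisson cohomology of $\sld$. The tools are averaging over a circle and Whitney's lemma on even functions.
\end{abstract}

\tableofcontents

\section{Introduction}

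A Poisson structure $\pi$ on a manifold $M$ turns the smooth multivector fields into a cochain complex, whose differential is the Schouten--Nijenhuis bracket with $\pi$:
\[
\dif_\pi:=[\pi,\cdot]:\mathfrak{X}^{\bullet}(M)\to\mathfrak{X}^{\bullet+1}(M).
\]
Its cohomology $H^\bullet(M,\pi)$ is the Poisson cohomology of Lichnerowicz \cite{Lich77}. In degrees $0$ to $3$ it records, in this order, the Casimir functions, the Poisson vector fields up to Hamiltonian ones, the first order deformations of $\pi$, and the obstructions to prolonging them.

Even for the linear Poisson structure on the dual of a Lie algebra, these groups are known only in special cases. The work closest to ours falls under three headings.
\begin{itemize}
\item \underline{Averaging}. Compact Lie algebras were treated by Conn in low degrees, in the semisimple case \cite{Conn85}, and by Ginzburg and Weinstein in all degrees \cite{GW92}. For the Euclidean Lie algebra $\mathfrak{e}(2)$, Hoekstra and Zeiser \cite{HZ} average over a circle and classify the $S^1$-invariant multivector fields on $\R^3$. A planar calculation with rotation-invariant multivector fields appears in \cite{FJ}.
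\item \underline{Regular parts}. Gammella \cite{Gam02} studied the duals of three-dimensional Lie algebras, $\mathfrak{sl}_2(\R)$ among them, with the singular points removed.
\item \underline{Formal and flat cohomology}. The Poisson cohomology of the whole of $\sld$ was determined by M\u{a}rcu\c{t} and Zeiser \cite{MZ}. In degree two they find exactly the deformations constructed by Weinstein in \cite[Prop.~6.3]{Wein83}. They compute the formal cohomology at the origin by representation theory, and relate the complex of multivector fields flat at the origin to a complex of flat foliated forms. They then retract the foliation onto a ``cohomological skeleton'' by the flow of a cubic vector field. The hardest step is to prove that the resulting homotopy operators converge in infinite time, which requires estimates on all derivatives of the flow. The method was later extended to $\mathfrak{sl}_2(\mathbb{C})$ in \cite{MZ2}.
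\end{itemize}

Here we reprove the main theorem of \cite{MZ} in full (Theorem \ref{main}). To our knowledge, the original proof has so far been the only one. Ours uses no representation theory, no splitting into formal and flat parts, no foliated cohomology and no limits of flows.

The first step is the one taken for $\mathfrak{e}(2)$ in \cite{HZ}: we pass to rotation-invariant multivector fields. (The same circle is used in \cite[Lemma 6.1]{MZ}, for flat foliated forms.) We write them in coordinates borrowed from \cite{MZ}, in which $\dif_\pi$ becomes the derivative with respect to $z$ at a fixed value of the Casimir $f=x^2+y^2-z^2$. The simplification comes from the following observation. By Whitney's lemma \cite{Whi43}, an invariant function is of the form $F(f,z)$, where $F$ is smooth on the \emph{entire} plane, and not merely on the image of $(f,z)$. The extra part of the plane joins the two sheets of each hyperboloid $f=t<0$. So the singular cone is no obstacle to integration, and
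\[
\int_0^z F(f,\sigma)\,\dif\sigma
\]
is a smooth primitive on all of $\R^3$. What is left is a boundary condition on the $z$-axis, and it is resolved by splitting functions of one variable into even and odd parts.

Section \ref{sec:result} contains the statement. Section \ref{sec:invariant} describes the invariant complex, Section \ref{sec:casimirs} the Casimir functions, and Section \ref{sec:higher} the cohomology in degrees $1$, $2$ and $3$. Two calculus lemmas, one of them Whitney's, are proven in Section \ref{sec:analysis}. Beyond basic calculus of multivector fields, the only result used without proof is Borel's lemma.

\section{The main result}\label{sec:result}

We keep the notation of \cite{MZ}. Thus $\sld=\R^3$, with Poisson structure and quadratic Casimir function
\[
\pi=x\,\partial_y\wedge\partial_z+y\,\partial_z\wedge\partial_x-z\,\partial_x\wedge\partial_y,
\qquad f=x^2+y^2-z^2,
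\]
and $Z:=\{f=0\}$, $O:=\{f>0\}$, $I:=\{f<0\}$. In addition, we write
\[
r^2:=x^2+y^2,\quad L:=\{x=y=0\},\quad E:=x\partial_x+y\partial_y,\quad
\Lambda:=\partial_x\wedge\partial_y\wedge\partial_z .
\]

The polar angle $\theta$ and the functions $w:=z$ and $f$ are coordinates on $\R^3\setminus L$. The symbols $\partial_\theta,\partial_w,\partial_f$ will always refer to this system:
\begin{equation}\label{frame}
\partial_\theta=x\partial_y-y\partial_x,\qquad
\partial_w=\partial_z+\frac{z}{r^2}E,\qquad
\partial_f=\frac{1}{2r^2}E .
\end{equation}
From $\partial_\theta\wedge E=-r^2\,\partial_x\wedge\partial_y$ we get
\begin{equation}\label{wedges}
\partial_\theta\wedge\partial_w=\pi,\qquad
\partial_\theta\wedge\partial_f=-\frac12\,\partial_x\wedge\partial_y,\qquad
\partial_f\wedge\partial_w=\frac{1}{2r^2}E\wedge\partial_z .
\end{equation}

In degree zero one has the following description \cite[Prop.~2.1]{MZ}, which is reproven in Section \ref{sec:casimirs}.

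\begin{proposition}\label{casimirs}
Casimir functions $g$ correspond bijectively to pairs of functions $h_+,h_-\in C^\infty(\R)$ which agree on $[0,\infty)$, by the rule
\[
g=h_\pm\circ f\quad\text{on}\quad\{\pm z\geq 0\}.
\]
\end{proposition}

A function is called flat at a point if its Taylor series there is zero. Let $C^{flat}$ be the space of Casimir functions flat at the origin, and $C^{out}$ the space of those supported in $\overline{O}$. Define vector fields $T$ and $N$ on $O\cup I$ by
\[
T|_O:=\partial_w,\quad T|_I:=0,\qquad
N|_O:=\partial_f,\quad N|_I:=\frac{y\partial_y+z\partial_z}{2(y^2-z^2)} .
\]
They satisfy $T(f)=0$ and $N(f)=1$, and both preserve $\pi$. On $O$ this is clear from \eqref{wedges}. On either component of $I$, use the coordinates $\xi=\tanh^{-1}(y/z)$, $v=x$ and $f$. Since $\pi(\dif\xi,\dif v)=1$ and $f$ is a Casimir, $\pi=\partial_\xi\wedge\partial_v$ there, and $N$ is the third coordinate vector field.

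The poles of $T$ and $N$ are absorbed by flat Casimirs, as noted in \cite{MZ}. The verification is in Section \ref{sec:analysis}.

\begin{lemma}\label{representatives}
For $\chi\in C^{flat}$ and $\eta\in C^{out}$, the multivector fields $\chi N$, $\eta T$ and $\eta N\wedge T$, extended by zero on $Z$, are smooth cocycles on $\R^3$.
\end{lemma}

\begin{theorem}[M\u{a}rcu\c{t}--Zeiser {\cite[Thm.~2.2]{MZ}}]\label{main}
The following hold.
\begin{itemize}
\item Each class in $H^1(\sld,\pi)$ equals $[\chi N+\eta T]$ for exactly one pair $(\chi,\eta)\in C^{flat}\times C^{out}$.
\item Each class in $H^2(\sld,\pi)$ equals $[\eta N\wedge T]$ for exactly one $\eta\in C^{out}$.
\item Each class in $H^3(\sld,\pi)$ equals $[h(f)\Lambda]$ for some $h\in C^\infty(\R)$, and taking the Taylor series of $h$ at $0$ defines an isomorphism
\[
H^3(\sld,\pi)\simeq\R[[f]]\ \partial_x\wedge\partial_y\wedge\partial_z .
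\]
\end{itemize}
\end{theorem}

\section{The invariant Poisson complex}\label{sec:invariant}

Let $\rho_t$ be the flow of $\partial_\theta$, that is, the rotation by the angle $t$ about $L$. It preserves $\pi$, $f$, $z$, $\Lambda$ and the frame \eqref{frame}. ``Invariant'' will mean invariant under all $\rho_t$. Since $\R^3\setminus L$ is dense, identities between smooth objects need only be checked there.

\subsection{Averaging}

For vector fields $X,Y$ and a multivector field $Q$ one has
$[X\wedge Y,Q]=X\wedge\Lie_YQ-Y\wedge\Lie_XQ$. (Other conventions for the bracket change $\dif_\pi$ only by a sign in each degree.) Hence, on $\R^3\setminus L$,
\begin{equation}\label{differential}
\dif_\pi Q=\partial_\theta\wedge\Lie_{\partial_w}Q-\partial_w\wedge\Lie_{\partial_\theta}Q .
\end{equation}
Put $\Av(Q):=\frac{1}{2\pi}\int_0^{2\pi}\rho_t^*Q\,\dif t$. The next lemma is standard.

\begin{lemma}\label{averaging}
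Every cocycle $Q$ is cohomologous to the invariant cocycle $\Av(Q)$. Every invariant coboundary is the differential of an invariant multivector field.
\end{lemma}

\begin{proof}
The contraction $i_{\dif z}=i_{\dif w}$ commutes with both Lie derivatives in \eqref{differential}, so
$\dif_\pi i_{\dif z}+i_{\dif z}\dif_\pi=-\Lie_{\partial_\theta}$. For a cocycle $Q$ this gives
\[
Q-\rho_t^*Q=\dif_\pi\int_0^t\rho_s^*(i_{\dif z}Q)\,\dif s ,
\]
and averaging over $t$ proves the first claim. The second holds because $\Av$ commutes with $\dif_\pi$.
\end{proof}

\subsection{Invariant functions}

We use the following classical fact with $n=0$ and $n=1$. Its short proof is recalled in Section \ref{sec:analysis}.

\begin{lemma}[Whitney \cite{Whi43}]\label{whitney}
If $g\in C^\infty(\R\times\R^n)$ satisfies $g(-x,p)=g(x,p)$, then $g(x,p)=G(x^2,p)$ for some $G\in C^\infty(\R\times\R^n)$.
\end{lemma}

Let $A$ be the algebra of invariant smooth functions on $\R^3$. For $a\in A$, we regard $a|_L$ as the function $z\mapsto a(0,0,z)$.

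\begin{lemma}\label{functions}
Let $a\in A$.
\begin{enumerate}
\item[(a)] There is $F\in C^\infty(\R^2)$ with $a=F(f,z)$.
\item[(b)] If $a|_L=0$, then $a\in r^2A$.
\item[(c)] The function $\partial_w a$ extends to an element $a'\in A$.
\item[(d)] There is a primitive of $a$ in $A$, that is, an element $\tilde a\in A$ with $\tilde a'=a$. One may take
\begin{equation}\label{primitive}
\tilde a=\int_0^zF(f,\sigma)\,\dif\sigma .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The function $a(x,0,z)$ is even in $x$. By Lemma \ref{whitney} and invariance, $a=G(r^2,z)$ with $G\in C^\infty(\R^2)$. For (a), take $F(t,w):=G(t+w^2,w)$. In (b) we have $G(0,z)=0$, so $G(s,z)/s$ is smooth. Finally, $\partial_w(F(f,z))=(\partial_2F)(f,z)$ for every $F\in C^\infty(\R^2)$, which gives (c) and (d).
\end{proof}

\subsection{Invariant multivector fields}

In the frame \eqref{frame}, smoothness across the axis amounts to one boundary condition in degree $1$ and one in degree $2$.

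\begin{proposition}\label{complex}
The smooth invariant vector fields and bivector fields on $\R^3$ are exactly those given on $\R^3\setminus L$ by
\begin{align}
X&=a\,\partial_\theta+b\,\partial_w+c\,\partial_f,
 &&a,b,c\in A, &&(c+2zb)|_L=0,\label{vector}\\
P&=\partial_\theta\wedge(b\,\partial_w+c\,\partial_f)+e\,\partial_f\wedge\partial_w,
 &&b,c,e\in A, &&e|_L=0.\label{bivector}
\end{align}
The invariant trivector fields form the space $A\cdot\Lambda$. For $a\in A$, and $X$ and $P$ as above,
\begin{equation}\label{dinv}
\dif_\pi a=a'\,\partial_\theta,\qquad
\dif_\pi X=\partial_\theta\wedge(b'\,\partial_w+c'\,\partial_f),\qquad
\dif_\pi P=-\tfrac12\,e'\Lambda .
\end{equation}
\end{proposition}

\begin{proof}
The one-forms
\[
\alpha:=r^2\dif\theta=x\,\dif y-y\,\dif x,\qquad \beta:=\dif f+2z\,\dif z=2x\,\dif x+2y\,\dif y
\]
are smooth, invariant, and zero at each point of $L$. If $X$ is smooth and invariant, its coefficients satisfy
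\[
b=X(z),\qquad c=X(f),\qquad c+2zb=\beta(X),\qquad r^2a=\alpha(X).
\]
So $b,c\in A$, the boundary condition holds, and $a\in A$ by Lemma \ref{functions}(b). The same reasoning applies to a smooth invariant $P$, since
\[
e=P(\beta,\dif z),\qquad r^2b=P(\alpha,\dif z),\qquad r^2c=P(\alpha,\dif f).
\]
Conversely, by \eqref{frame} and \eqref{wedges}, the expressions \eqref{vector} and \eqref{bivector} equal
\[
a\,\partial_\theta+b\,\partial_z+\frac{c+2zb}{2r^2}\,E
\qquad\text{and}\qquad
b\,\pi-\frac c2\,\partial_x\wedge\partial_y+\frac{e}{2r^2}\,E\wedge\partial_z ,
\]
and these are smooth by Lemma \ref{functions}(b). The claim about trivector fields is clear. Finally, on invariant fields the second term of \eqref{differential} vanishes. Together with $\partial_\theta\wedge\partial_f\wedge\partial_w=-\frac12\Lambda$, this gives \eqref{dinv}.
\end{proof}

\section{The algebra of Casimir functions}\label{sec:casimirs}

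By \eqref{differential}, the Casimir functions are the elements $g\in A$ with $g'=0$.

\begin{proof}[Proof of Proposition \ref{casimirs}]
Let $g=F(f,z)$ be a Casimir. Then $\partial_2F=0$ on the image $\{(t,w)\mid t+w^2\geq0\}$ of $(f,z)$. So, for fixed $t$, the function $F(t,\cdot)$ is constant on each of the two half-lines
\[
\{w\mid \pm w\geq0,\ t+w^2\geq0\}.
\]
These contain the points $\pm(1+t^2)$, respectively. Hence $g=h_\pm\circ f$ on $\{\pm z\geq0\}$, where $h_\pm(t):=F(t,\pm(1+t^2))$. For $t\geq0$ both half-lines contain $0$, so $h_+(t)=h_-(t)$. The pair is unique, because $f$ maps each half-space onto $\R$.

Conversely, let $h_+=h_-$ on $[0,\infty)$. Then $h_+\circ f$ and $h_-\circ f$ agree on the open set $O$, so all their derivatives agree on $\overline O\supset\{z=0\}$. They therefore glue along this plane to a smooth Casimir function.
\end{proof}

To handle the boundary conditions in Proposition \ref{complex}, we need the kernel and the image of restriction to the axis.

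\begin{lemma}\label{axis}
Let $g$ be a Casimir function, and let $u\in C^\infty(\R)$.
\begin{enumerate}
\item[(a)] $g\in C^{out}$ if and only if $g|_L=0$.
\item[(b)] $g\in C^{flat}$ if and only if $g|_L$ is flat at $0$, if and only if $h_+$ and $h_-$ are flat at $0$.
\item[(c)] $u$ is the restriction to $L$ of a Casimir function if and only if its Taylor series at $0$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $g|_L(z)=h_\pm(-z^2)$ for $\pm z\geq0$. So both conditions in (a) say that $h_+$ and $h_-$ vanish on $(-\infty,0]$. The functions $h_\pm$ have a common Taylor series $\hat h$ at $0$, and the Taylor series of $g$ and $g|_L$ are $\hat h(f)$ and $\hat h(-z^2)$. This proves (b) and the ``only if'' part of (c).

If the Taylor series of $u$ is even, the two functions $u(\pm|z|)$ are smooth and even, with the same Taylor series as $u$. By Lemma \ref{whitney}, $u(\pm|z|)=h_\pm(-z^2)$ for some $h_\pm\in C^\infty(\R)$. These have the same Taylor series at $0$, so $h_-$ remains smooth if we redefine it to be $h_+$ on $[0,\infty)$. The resulting pair gives a Casimir function which restricts to $u$.
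\end{proof}

\section{Higher Poisson cohomology groups}\label{sec:higher}

We now prove Theorem \ref{main}. By Lemma \ref{averaging}, every class has an invariant representative, and an invariant multivector field is exact if and only if it appears in \eqref{dinv}. For $\eta\in C^{out}$, the fields $\eta T=\eta\,\partial_w$ and $\eta N\wedge T=\eta\,\partial_f\wedge\partial_w$ are invariant.

\medskip
\noindent\underline{In degree $1$}: let $X$ be an invariant cocycle, written as in \eqref{vector}. By \eqref{dinv}, $b$ and $c$ are Casimir functions. In the boundary condition
\[
c|_L=-2z\,b|_L ,
\]
the Taylor series of the left side is even and that of the right side is odd, by Lemma \ref{axis}(c). So both are zero, and $\chi:=c$ belongs to $C^{flat}$ by Lemma \ref{axis}(b).

The cocycle $X-\chi N$ annihilates $f$. It need not be invariant, but it is cohomologous to its average, which also annihilates $f$. By Proposition \ref{complex},
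\[
\Av(X-\chi N)=a_1\partial_\theta+\eta\,\partial_w,
\qquad a_1,\eta\in A,\quad \eta'=0,\quad 2z\,\eta|_L=0 .
\]
Lemma \ref{axis}(a) gives $\eta\in C^{out}$, and $a_1\partial_\theta=\dif_\pi\tilde a_1$ by Lemma \ref{functions}(d). Thus $[X]=[\chi N+\eta T]$.

For uniqueness, suppose that $\chi N+\eta T$ is exact. Hamiltonian vector fields annihilate $f$, so $\chi=0$. Then $\eta\,\partial_w$ is an invariant coboundary, hence a multiple of $\partial_\theta$, and so $\eta=0$.

\medskip
\noindent\underline{In degree $2$}: let $P$ be an invariant cocycle, written as in \eqref{bivector}. Then $e'=0$ and $e|_L=0$, so $\eta:=e$ belongs to $C^{out}$. Let $\tilde b,\tilde c\in A$ be primitives of $b,c$. Any smooth function of $z$ is of the form $u_0+2z\,u_1$, with $u_0,u_1$ smooth and even. So, by Lemma \ref{whitney}, there are $k,l\in C^\infty(\R)$ with
\[
(\tilde c+2z\tilde b)|_L=k(-z^2)+2z\,l(-z^2).
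\]
Since $f|_L=-z^2$, the vector field
\[
X:=\big(\tilde b-l(f)\big)\,\partial_w+\big(\tilde c-k(f)\big)\,\partial_f
\]
satisfies the boundary condition in \eqref{vector}. It is therefore smooth, and \eqref{dinv} gives
\[
P=\dif_\pi X+\eta N\wedge T .
\]
The function $\eta$ is unique, because invariant coboundaries have no $\partial_f\wedge\partial_w$-component.

\medskip
\noindent\underline{In degree $3$}: every class is represented by $F(f,z)\Lambda$ for some $F\in C^\infty(\R^2)$. Attach to $F$ the smooth even function
\[
m_F(z):=\frac12\int_{-1}^1F(-z^2,\tau z)\,\dif\tau .
\]
We claim that
\begin{equation}\label{criterion}
F(f,z)\Lambda\ \text{ is exact}\quad\Longleftrightarrow\quad m_F\ \text{ is flat at }0 .
\end{equation}
By Proposition \ref{complex}, exactness means that $a=F(f,z)$ has a primitive in $A$ which vanishes on $L$. The primitives of $a$ are the functions $\tilde a-g$, with $\tilde a$ as in \eqref{primitive} and $g$ a Casimir. By Lemma \ref{axis}(c), one of them vanishes on $L$ if and only if
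\[
\tilde a|_L(z)-\tilde a|_L(-z)=\int_{-z}^zF(-z^2,\sigma)\,\dif\sigma=2z\,m_F(z)
\]
is flat at $0$. This proves \eqref{criterion}.

If $F(t,w)=h(t)$, then $m_F(z)=h(-z^2)$. So $h(f)\Lambda$ is exact if and only if $h$ is flat at $0$. For an arbitrary $F$, Lemma \ref{whitney} provides $h\in C^\infty(\R)$ with $m_F(z)=h(-z^2)$. Applying \eqref{criterion} to $F(t,w)-h(t)$, we get $[F(f,z)\Lambda]=[h(f)\Lambda]$. Hence $H^3(\sld,\pi)$ is the quotient of $C^\infty(\R)$ by the functions flat at $0$. By Borel's lemma, the Taylor series identifies this quotient with the ring of formal power series. The proof of Theorem \ref{main} is complete. \qed

\begin{remark}
The class of an arbitrary trivector field depends only on its Taylor series at the origin, as in \cite{MZ}. Indeed, if the field is flat at the origin, so is its average $F(f,z)\Lambda$. The substitution $(t,w)=(x^2-z^2,z)$ is injective on formal power series, so $F$ is flat at $(0,0)$. Then $m_F$ is flat at $0$, and the class vanishes by \eqref{criterion}.
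\end{remark}

\section{The analysis}\label{sec:analysis}

It remains to prove Lemmas \ref{whitney} and \ref{representatives}. Both arguments are standard, and both use the following criterion.

\begin{quote}
$(*)$ Let $\phi\in C^\infty(\R^m)$, and let $q$ be a smooth function on $\{\phi\neq0\}$. If $q$ and each of its partial derivatives, of every order, are $O(\phi^2)$ on bounded sets, then the extension of $q$ by zero is smooth on $\R^m$.
\end{quote}
To see this, let $\phi(p_0)=0$. Each derivative of $q$, extended by zero, is $O(|p-p_0|^2)$ near $p_0$, so it is differentiable at $p_0$ with zero differential. Induction on the order gives $(*)$.

We also use Borel's lemma, in this form: for any sequence $g_j\in C^\infty(\R^n)$, some smooth function of $(s,p)\in\R\times\R^n$ has Taylor series $\sum_j g_j(p)s^j$ along $s=0$. This is \cite[Thm.~1.2.6]{Hor}, combined with a partition of unity on $\R^n$.

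\begin{proof}[Proof of Lemma \ref{whitney}]
The Taylor series of $g$ along $x=0$ has the form $\sum_jg_j(p)x^{2j}$. Choose a smooth $G_0(s,p)$ with Taylor series $\sum_jg_j(p)s^j$. Then $R(x,p):=g(x,p)-G_0(x^2,p)$ is even in $x$ and flat along $x=0$. Put $q(s,p):=R(\sqrt s,p)$ for $s>0$, and $q(s,p):=0$ for $s\leq0$. For $s>0$, each derivative of $q$ is a finite linear combination of terms $s^{-j/2}(\partial^\gamma R)(\sqrt s,p)$. By flatness, these are $O(s^2)$ on bounded sets. So $q$ is smooth by $(*)$, and we take $G:=G_0+q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{representatives}]
By Lemma \ref{axis}, $C^{out}\subset C^{flat}$, and the functions $h_\pm$ of a flat Casimir are flat at $0$. So, on bounded sets, every derivative of $\chi$ or $\eta$ is $O(|f|^j)$ for all $j$. The coefficients of $N$, $T$ and $N\wedge T$, and all their derivatives, are polynomials divided by powers of $r^2\geq|f|$ on $O$, and by powers of $z^2-y^2\geq|f|$ on $I$. By the Leibniz rule, $(*)$ applies with $\phi=f$, so the three products are smooth. They are closed on the dense set $O\cup I$, being products of closed factors there, and hence they are closed on $\R^3$.
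\end{proof}

\begin{thebibliography}{Gam02}

\bibitem[Con85]{Conn85}
J.~F. Conn, \emph{Normal forms for smooth Poisson structures}, Ann. of Math. (2) \textbf{121} (1985), 565--593.

\bibitem[FJ23]{FJ}
M.~A. Farinati and A.~P. Jancsa, \emph{BV algebras with applications to Lie bialgebras and Poisson cohomology}, arXiv:2306.02004.

\bibitem[Gam02]{Gam02}
A.~Gammella, \emph{An approach to the tangential Poisson cohomology based on examples in duals of Lie algebras}, Pacific J. Math. \textbf{203} (2002), 283--320.

\bibitem[GW92]{GW92}
V.~L. Ginzburg and A.~Weinstein, \emph{Lie-Poisson structure on some Poisson Lie groups}, J. Amer. Math. Soc. \textbf{5} (1992), 445--453.

\bibitem[HZ22]{HZ}
D.~Hoekstra and F.~Zeiser, \emph{Poisson cohomology of 3D Lie algebras}, arXiv:2211.04122.

\bibitem[Hor90]{Hor}
L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

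\bibitem[Lic77]{Lich77}
A.~Lichnerowicz, \emph{Les vari\'et\'es de Poisson et leurs alg\`ebres de Lie associ\'ees}, J. Differential Geom. \textbf{12} (1977), 253--300.

\bibitem[MZ19]{MZ}
I.~M\u{a}rcu\c{t} and F.~Zeiser, \emph{The Poisson cohomology of $\mathfrak{sl}_2^*(\mathbb{R})$}, arXiv:1911.11732.

\bibitem[MZ22]{MZ2}
I.~M\u{a}rcu\c{t} and F.~Zeiser, \emph{The Poisson linearization problem for $\mathfrak{sl}_2(\mathbb{C})$. Part I: Poisson cohomology}, arXiv:2212.07512.

\bibitem[Wei83]{Wein83}
A.~Weinstein, \emph{The local structure of Poisson manifolds}, J. Differential Geom. \textbf{18} (1983), 523--557.

\bibitem[Whi43]{Whi43}
H.~Whitney, \emph{Differentiable even functions}, Duke Math. J. \textbf{10} (1943), 159--160.

\end{thebibliography}

\end{document}
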